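# The exact cost of approximating the halting problem, and the limit points of the halting fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Desfontaines and Shen proved that the lower error rate of an algorithm for the halting problem of an optimal machine is always positive, but can be arbitrarily small. We show that the best rate attainable by a $k$-bit program is $\Theta(2^{-k-K^{\emptyset'}(k)})$, and we determine exactly which oracles overcome their lower bounds. They also proved that all limit points of the fraction of halting programs are 2-random, and asked whether every 2-random real occurs. We show that the answer is no. We characterize the reals that do occur, and all possible pairs $(\liminf,\limsup)$.

## 1. Known results and new results

A *machine* is a partial computable map on binary strings. A machine $U$ is *optimal* if its plain complexity function is minimal up to an additive constant. It is *effectively optimal* if every machine equals $U\circ t$ for some total computable $t$ with $|t(p)|\le |p|+O(1)$. Effectively optimal machines are optimal.

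For a c.e. set $D$ of strings, let $H_n$ be the number of its elements of length at most $n$, and put $\rho_n=H_n/2^{n+1}$. We write $\rho_n^U$ when $D=\operatorname{dom}U$.

As in [1], an *algorithm* is a partial computable $\{0,1\}$-valued function $A$. It *errs* at $x$ if $A(x)$ is undefined or differs from $D(x)$. Let $\varepsilon_n(A)$ be the number of errors of length at most $n$, divided by $2^{n+1}$. Put
$$\underline E(A)=\liminf_n\varepsilon_n(A),\qquad \overline E(A)=\limsup_n\varepsilon_n(A).$$

### Approximation

The main theorem of Bienvenu, Desfontaines and Shen [1, Theorem 3.1] builds on [6, 8, 9]. For the domain of an optimal machine, it says:

- $\underline E(A)>0$ for every $A$, but $\inf_A\underline E(A)=0$.
- $\inf_A\overline E(A)>0$.
- For algorithms that give no wrong answers, whether $\inf_A\underline E(A)=0$ depends on the machine.

To measure program size, fix an optimal numbering $(A_p)$ of algorithms by strings [10]. This is a uniformly partial computable family such that, for any other such family $(T_\pi)$, each $T_\pi$ equals some $A_p$ with $|p|\le|\pi|+O(1)$. Put
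$$\operatorname{err}(k)=\min_{|p|\le k}\underline E(A_p).$$
The proofs in [1] implicitly give $2^{-k-O(\log k)}\le\operatorname{err}(k)\le O(2^{-k})$. We close this gap. Let $\mathbf m'(k)=2^{-K^{\emptyset'}(k)}$, where $K^{\emptyset'}$ is prefix complexity relative to the halting problem.

**Theorem 1.** *For every c.e. set, $\operatorname{err}(k)=O(2^{-k}\mathbf m'(k))$. For the domain of any optimal machine,*
$$\operatorname{err}(k)=\Theta\big(2^{-k-K^{\emptyset'}(k)}\big).$$

In particular $\sum_k2^k\operatorname{err}(k)<\infty$, so the rate $2^{-k}$ is never the true one.

For oracles, [1, §5] shows that 1-generic oracles achieve $\underline E=0$, and that a set of oracles of positive measure does so too. It also shows that the oracles in (b) and (c) below form null sets. We identify all three classes.

**Theorem 2.** *For the domain of any optimal machine there is $\varepsilon>0$ such that the following hold for every oracle $X$.*

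*(a) Some $X$-algorithm has $\underline E=0$ if and only if $X$ is noncomputable. One oracle machine works for all noncomputable $X$.*

*(b) Some $X$-algorithm has $\overline E<\varepsilon$ if and only if $X\ge_T\emptyset'$.*

*(c) Some $X$-algorithm that gives no wrong answers has $\underline E=0$ if and only if $X\ge_T\emptyset'$.*

The algorithms in Theorems 1 and 2(a) are partial, as [1, Theorem 3.1] allows. We do not claim these two results for total algorithms.

### The halting fraction

A real is *2-random* (*3-random*) if it is Martin-Löf random relative to $\emptyset'$ (to $\emptyset''$). Theorem 4.1 of [1] shows the following for optimal machines $U$:

- The sequence $\rho^U_n$ diverges, and all its limit points are 2-random.
- The possible values of $\limsup\rho_n^U$ are exactly the 2-random $\emptyset'$-right-c.e. reals in $(0,1)$.

The authors leave open whether every 2-random real is a limit point. They do not characterize lower limits. For arbitrary c.e. sets, the lower densities are the $\emptyset''$-left-c.e. reals in $[0,1]$ [5].

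Call a nondecreasing $h:\mathbb Q\to[0,1]$ a *test function* if $\{(q,r)\in\mathbb Q^2:h(q)<r\}$ is $\emptyset'$-c.e. Call a real $x$ *tame* if for every test function $h$ there is $L$ such that
$$h(b)-h(a)\le L(b-a)\qquad\text{for all rationals }a<x<b.$$

**Theorem 3.** *A real $x\in[0,1]$ is a limit point of $\rho^V_n$ for some optimal $V$ if and only if it is tame. The machine can be chosen effectively optimal. Every 3-random real is tame, and no $\emptyset'$-left-c.e. real is tame.*

Thus the 2-random real $\Omega^{\emptyset'}$ is never a limit point, which answers the question of [1]. On the other hand, almost every real in $[0,1]$ is one.

**Theorem 4.** *There is an optimal $V$ with $\liminf\rho_n^V=\alpha$ and $\limsup\rho_n^V=\beta$ if and only if*

- *$0<\alpha<\beta<1$,*
- *$\alpha$ is tame and $\emptyset''$-left-c.e., and*
- *$\beta$ is 2-random and $\emptyset'$-right-c.e.*

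*The machine can be chosen effectively optimal.*

To my knowledge, the results of [1] were the best known on all these questions. Tameness is in the spirit of the characterizations of randomness by differentiability [3]. Sirotenko and Titov [11] showed that a semicomputable monotone function can have unbounded difference quotients at a Martin-Löf random point.

## 2. Two tools

Fix a computable enumeration $(D_s)$ of $D$, and let $H_{n,s}$ be the corresponding approximation of $H_n$.

### Small enumerable sets

For the domain of an optimal machine, plain complexity satisfies $C(H_n\mid n)\ge n-O(1)$; see [1, §2.2], following [4]. We use this fact in the following form.

**Lemma 5.** *Let $D$ be the domain of an optimal machine. Let $G_{c,n}\subseteq\mathbb Z$ be uniformly c.e., with $|G_{c,n}|\le2^{n-c}$. Then for all large $c$ and all $n$ we have $H_n\notin G_{c,n}$.*

*Proof.* Given $n$, an element of $G_{c,n}$ is described by $c$ and its position in the enumeration. This takes $n-c+O(\log c)$ bits. ∎

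### Blocks and requests

For $j\ge1$, the *block* $B_j$ consists of the strings with lengths in $((j-1)^2,j^2]$. Let $d_j$ and $d_{j,s}$ be the densities of $D$ and $D_s$ in $B_j$. Strings outside $B_j$ form a vanishing fraction of those of length at most $j^2$. Hence $\rho_{j^2}=d_j+o(1)$. Also, if $A$ agrees with $D_s$ on all of $B_j$, then
$$\varepsilon_{j^2}(A)\le d_j-d_{j,s}+o(1).\tag{1}$$

Our three constructions share a computable scheduler. At each stage we *visit* one block, and each block in use is visited infinitely often. There are countably many *requests*, with distinct indices in $\mathbb N$. At each visit some requests are *applicable*, according to a decidable rule. When visiting $B_j$, we *serve* the applicable request of least index among those that have index at most $j$ and have not been served before, if there is one.

Thus each request is served at most once, and each block serves finitely many requests.

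**Lemma 6.** *A request that is applicable at visits to infinitely many different blocks is served.*

*Proof.* Let its index be $i$. Requests of smaller index are served at only finitely many visits. At any other visit to a block $B_j$ with $j\ge i$ where our request is applicable, it is served unless it was served earlier. ∎

## 3. Proof of Theorem 1

### The lower bound

Run the universal prefix-free oracle machine for $n$ steps on all programs of length at most $n$, using the stage-$n$ approximation of $\emptyset'$. Let $\mu_n(k)$ be the sum of $2^{-|\sigma|}$ over the programs $\sigma$ that output $k$. Then $\mu_n(k)$ is a computable rational and $\sum_k\mu_n(k)\le1$. For each $k$ we have $\mu_n(k)\ge\mathbf m'(k)$ for all large $n$.

Define $G_{c,n}$ as follows. For each $k$ put $r=\lfloor2^{n-c-k-4}\mu_n(k)\rfloor$. If $r\ge1$, then for each $p$ with $|p|\le k$ wait until $A_p$ has answered on all but at most $r$ strings of length at most $n$. Let $y$ be the number of positive answers so far, and enumerate the integers of $[y-2r,y+2r]$. Each such interval has at most $5r$ elements, so
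$$|G_{c,n}|\le\sum_k2^{k+1}\cdot5\cdot2^{n-c-k-4}\mu_n(k)\le2^{n-c}.$$

Fix $c$ as in Lemma 5. If $r\ge1$ and $A_p$ makes at most $r$ errors, then the wait ends and $|H_n-y|\le2r$, which is impossible. For fixed $k$ we have $r\ge1$ for all large $n$. Hence $\underline E(A_p)\ge2^{-c-5}\,2^{-k}\mathbf m'(k)$ whenever $|p|\le k$.

### The upper bound

Let $D$ be any c.e. set. We spread the $2^k$ programs of length $k$ over a short interval of possible densities, chosen separately in each block. If the final density lies in that interval, one of the programs is very accurate.

**Construction.** Each block has a *log*, initially empty. A log is a sequence $\ell=((k_1,u_1),\dots,(k_r,u_r))$ with distinct $k_i\in\mathbb N$ and positive rationals $u_i$. Put $\|\ell\|=\sum u_i$, and write $k\in\ell$ if $k$ is one of the $k_i$. For finitely supported $w:\mathbb N\to\mathbb Q_{\ge0}$, put
$$P_w(\ell)=\|\ell\|+\sum_{k\notin\ell}w(k).$$

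The requests are tuples $(w,k,u,N)$. Such a request is applicable at a stage-$s$ visit to $B_j$, whose current log is $\ell$, if
$$j\ge N,\qquad \|\ell\|\le d_{j,s},\qquad k\notin\ell,\qquad P_w(\ell^\frown(k,u))>1.$$
Serving it appends $(k,u)$ to the log.

A *completed log* of $B_j$ is an initial segment $\ell$ of its final log with $\|\ell\|\le d_j$. Every proper initial segment is completed. Every completed log is the current log at some visit where $\|\ell\|\le d_{j,s}$. If the final log is not completed, we say that its last entry *sticks* in $B_j$.

**The algorithms.** Let $\pi$ be a $k$-bit string, representing an integer $i\in[0,2^k)$. On input $x\in B_j$, the algorithm $T_\pi$ waits until an entry of the form $(k,u)$ is appended to the log $\ell$ of $B_j$. It then searches for the first $s$ with
$$d_{j,s}\ge\|\ell\|+iu2^{-k},$$
and outputs $D_s(x)$.

**Claim A.** *If $(k,u)$ sticks in infinitely many blocks, then $\underline E(T_\pi)\le u2^{-k}$ for some $k$-bit $\pi$.*

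In such a block, let $\ell$ be the log preceding $(k,u)$. Then $\|\ell\|\le d_j<\|\ell\|+u$. For $i=\lfloor(d_j-\|\ell\|)2^k/u\rfloor$, the search succeeds and $d_j-d_{j,s}\le u2^{-k}$. Some $i$ occurs for infinitely many blocks, and (1) proves the claim.

**Claim B.** *There is a $\emptyset'$-lower semicomputable $w^*\ge0$ with $\sum_kw^*(k)\le1$ such that $w^*(k)\ge u$ whenever $(k,u)$ sticks in only finitely many blocks.*

We use the method of tentative increases from [2]. Let $I(w,N)$ be the statement
$$P_w(\ell)\le1\quad\text{for every completed log $\ell$ of every block $B_j$ with $j\ge N$.}$$
It is $\Pi^0_1$, uniformly in $(w,N)$. Applied to the empty log, it gives $\sum_kw(k)\le1$.

Using $\emptyset'$, we maintain a pair $(w,N)$ satisfying $I$. We start with $(0,1)$, which is valid because $d_j\le1$. Process all triples $(k,u,N_0)$ in turn. For the current triple, consider the request
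$$R=(w,k,u,\max(N,N_0)).$$
If $u\le w(k)$, or if $R$ is ever served, do nothing. The oracle decides whether this is the case.

Otherwise let $w^+$ be $w$ with the value at $k$ raised to $u$. Then
$$P_{w^+}(\ell)=\begin{cases}P_w(\ell)&\text{if }k\in\ell,\\ P_w(\ell^\frown(k,u))&\text{if }k\notin\ell.\end{cases}$$
So if $j\ge\max(N,N_0)$ and $B_j$ has a completed log with $P_{w^+}(\ell)>1$, then $R$ is applicable at some visit to $B_j$. Since $R$ is never served, Lemma 6 shows that there are only finitely many such $j$. The oracle can therefore find $N^+$ with $I(w^+,N^+)$. We continue with this pair.

Let $w^*$ be the increasing limit of the functions $w$. It is $\emptyset'$-lower semicomputable and has sum at most 1.

Suppose that $(k,u)$ sticks in no block $B_j$ with $j\ge N_0$. Consider the request $R$ formed when $(k,u,N_0)$ is processed. If $R$ were served, it would create a completed log with $P_w>1$ in a block $B_j$ with $j\ge N$. This contradicts $I(w,N)$. So $R$ is never served, and $w^*(k)\ge u$. This proves Claim B.

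**Conclusion.** By the relativized coding theorem, $w^*\le L\mathbf m'$ for some constant $L$. Given $k$, choose a rational $u$ with $L\mathbf m'(k)<u<2L\mathbf m'(k)$. By Claim B, $(k,u)$ sticks in infinitely many blocks. By Claim A and optimality of the numbering,
$$\operatorname{err}(k+c)\le2L\,2^{-k}\mathbf m'(k)$$
for a constant $c$. Since $\mathbf m'(k+c)=\Theta(\mathbf m'(k))$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

### Part (a)

Computable oracles are excluded by Theorem 1. The converse holds for every c.e. set $D$, as we now show.

Partition the block numbers into uniformly decidable infinite sets $J_M$, $M\ge1$. Logs are now sequences of strings, initially empty. A request $(M,m,\sigma)$ is applicable at a stage-$s$ visit to $B_j$ if:

- $j\in J_M$, the log has exactly $m$ entries, and $d_{j,s}\ge m/M$;
- every entry has length at least $|\sigma|$, and none has $\sigma$ as a prefix.

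Serving it appends $\sigma$. On input $x\in B_j$, the algorithm $\Phi^X$ waits for the first stage $s$ at which a prefix of $X$ is appended to the log of $B_j$. It then outputs $D_s(x)$.

Suppose that $X$ is noncomputable and $\underline E(\Phi^X)>1/M$. We prove the following statement by induction on $m$.

> $S_m$: For every $l$, infinitely many blocks $B_j$ with $j\in J_M$ have a visit at which $d_{j,s}\ge m/M$ and the log has exactly $m$ entries, all of length at least $l$.

This gives a contradiction, since $S_{M+1}$ is false. First visits witness $S_0$.

Assume $S_m$ and fix $l$. Infinitely many of the witnessing logs have the same set of $l$-bit prefixes, and this set has at most $m$ elements. By Lemma 6, $(M,m,\sigma)$ is served for every $l$-bit $\sigma$ outside this set. We can therefore wait until at most $m$ of the requests $(M,m,\sigma)$ with $|\sigma|=l$ remain unserved. Let $F_l$ be the set of the corresponding strings. The sequence $(F_l)$ is computable.

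If $X{\restriction}l\in F_l$ for all large $l$, then $X$ is a path of a computable tree with at most $m$ paths, and so it is computable. Hence $(M,m,X{\restriction}l)$ is served for infinitely many $l$. The numbers $j$ of the blocks serving these requests tend to infinity.

In each of these blocks, no earlier entry is a prefix of $X$. So $\Phi^X$ answers there according to a stage $s$ with $d_{j,s}\ge m/M$. By (1) and $\underline E(\Phi^X)>1/M$, almost all of these blocks have $d_j\ge(m+1)/M$. No further entry is appended before this density is reached. These blocks therefore witness $S_{m+1}$.

### Parts (b) and (c)

If $X\ge_T\emptyset'$, then $X$ decides $D$. We prove the converses. For $i\in\emptyset'$, let $s_i$ be the stage at which $i$ is enumerated.

**(b)** For $n\in\emptyset'$ with $n\ge c$, let $G_{c,n}$ consist of the $2^{n-c}$ consecutive integers starting at $H_{n,s_n}$. Otherwise let it be empty. Lemma 5 gives $c$ such that
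$$H_n-H_{n,s_n}\ge2^{n-c}\qquad(n\in\emptyset',\ n\ge c).$$
Put $\varepsilon=2^{-c-4}$, and let an $X$-algorithm have $\overline E<\varepsilon$. For large $n$ it makes at most $r=2^{n-c-3}$ errors of length at most $n$.

As in §3, $X$ computes $y$ with $|y-H_n|\le2r$. It then finds $t$ with $H_{n,t}\ge y-2r$. Now $H_n-H_{n,t}\le4r<2^{n-c}$, so $n\in\emptyset'$ implies $s_n<t$. Thus $X$ computes $\emptyset'$.

**(c)** For every $i\in\emptyset'$ with $i<n-c$, put into $G_{c,n}$ the $2^{n-c-i-1}$ consecutive integers starting at $H_{n,s_i}$. Lemma 5 gives $c$ such that
$$H_n-H_{n,s_i}\ge2^{n-c-i-1}\qquad(i\in\emptyset',\ n>i+c).$$
Let $A$ be an $X$-algorithm with no wrong answers and $\underline E(A)=0$. Given $i$, search for $n>i+c$ and $t$ such that fewer than $2^{n-c-i-1}$ strings of length at most $n$ are neither in $D_t$ nor rejected by $A$ within $t$ steps.

The search succeeds because $\underline E(A)=0$. Rejections are correct, so $H_n-H_{n,t}<2^{n-c-i-1}$. Hence $i\in\emptyset'$ implies $s_i<t$, and $X$ computes $\emptyset'$. ∎

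## 5. Limit points are tame

The next lemma adapts the interval-covering idea of Kučera and Slaman [7].

**Lemma 7.** *Let $D$ be the domain of an optimal machine. Let $f_{c,n}:\mathbb Z\to\mathbb Z\cap[0,2^{n-c}]$ be nondecreasing and uniformly lower semicomputable. Then for all large $c$, all $n$, and all integers $a\le H_n\le b$,*
$$f_{c,n}(b)-f_{c,n}(a)\le b-a.$$

*Proof.* We drop the subscripts $c,n$ from $f$ and $G$. Let $f^s$ be the stage-$s$ approximation of $f$ from below. At stage $s$, while $|G|<f^s(H_{n,s})$, add to $G$ the least integer $\ge H_{n,s}$ not yet in $G$. In the end $|G|=f(H_n)\le2^{n-c}$.

For large $c$, Lemma 5 gives $H_n\notin G$. By the rule for adding elements, all elements of $G$ are then less than $H_n$. Let $a<H_n$. At most $f(a)$ elements are added at stages with $H_{n,s}\le a$. All other elements lie strictly between $a$ and $H_n$. Therefore
$$f(H_n)-f(a)\le H_n-a-1\qquad(a<H_n).\tag{2}$$

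The family $g(m)=\max_{i\ge0}(f(m+i)-i)$ also satisfies the hypotheses of the lemma. So (2) holds for $g$ when $c$ is large. Taking $a=H_n-1$ gives
$$g(H_n)=g(H_n-1)=\max\{f(H_n-1),\,g(H_n)-1\}.$$
Hence $g(H_n)=f(H_n-1)\le f(H_n)$. This says that $f(b)-f(H_n)\le b-H_n$ for all $b\ge H_n$. Together with (2), it proves the lemma. ∎

**Lemma 8.** *For each test function $h$ there are uniformly computable nondecreasing $g_s:\mathbb Q\to\mathbb Q\cap[0,1]$ with $\limsup_sg_s(q)=h(q)$ for all $q$.*

*Proof.* This is the standard true-stage argument. Fix a machine enumerating $S=\{(q,r):h(q)<r\}$ with oracle $\emptyset'$, and a computable one-to-one enumeration $k_0,k_1,\dots$ of $\emptyset'$. Let $S_s$ be the finite set enumerated within $s$ steps with oracle $\{k_0,\dots,k_s\}$, using only queries below $k_s$.

Every element of $S$ lies in almost all $S_s$. Moreover, $S_s\subseteq S$ at each of the infinitely many $s$ such that $k_t>k_s$ for all $t>s$. So we may take
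$$g_s(q)=\min\big(\{1\}\cup\{r\ge0:(q',r)\in S_s\text{ for some }q'\ge q\}\big).\qquad∎$$

**Necessity in Theorem 3.** Let $x$ be a limit point of $\rho_n$ for an optimal machine, and let $h$ be a test function. Put $\bar g_n=\sup_{s\ge n}g_s$, so that $\bar g_n\to h$ pointwise. Apply Lemma 7 to
$$f_{c,n}(m)=\max_{s\ge n}\big\lfloor2^{n-c}g_s(m2^{-n-1})\big\rfloor,$$
and fix a suitable $c$.

Let $a<x<b$ be rationals. For infinitely many $n$ we have $a<\rho_n<b$. For these $n$, Lemma 7 applied to $\lfloor a2^{n+1}\rfloor$ and $\lceil b2^{n+1}\rceil$ gives
$$2^{n-c}(\bar g_n(b)-\bar g_n(a))-1\le2^{n+1}(b-a)+2.$$
In the limit, $h(b)-h(a)\le2^{c+1}(b-a)$. So $x$ is tame.

**The examples in Theorem 3.** If $x$ is $\emptyset'$-left-c.e., then the indicator function of $\{q:q\ge x\}$ is a test function with a jump at $x$. So $x$ is not tame. In particular, 0 and 1 are not tame.

Now let $h$ be any test function. It is $\emptyset''$-computable. Let $O_i$ be the union of the rational intervals $(a,b)$ with $h(b)-h(a)>2^{i+1}(b-a)$. Each compact subset of $O_i$ has a minimal finite cover by such intervals, and this cover splits into two families of disjoint intervals. Each family has total length at most $2^{-i-1}$.

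Thus $(O_i)$ is a Martin-Löf test relative to $\emptyset''$. A 3-random real avoids some $O_i$, for each $h$, and is therefore tame.

## 6. Tame reals are limit points

Fix the following data:

- an effectively optimal machine $U$;
- a rational $\theta\in(0,1)$;
- a $\emptyset''$-left-c.e. real $\alpha\in[0,\theta)$;
- an infinite decidable set $J$ of block numbers.

For each $c$ with $2^{-c}\le1-\theta$ we build a machine $V_c$, uniformly in $c$. Call $B_j$ *active* if $j\in J$ and $(j-1)^2\ge c$. In this section $d_j$ is the density of $\operatorname{dom}V_c$ in $B_j$, and $j$ ranges over the active blocks.

**Proposition 9.** *The machines $V_c$ constructed below are effectively optimal and satisfy $\liminf d_j\ge\alpha$. Each tame $x\in[\alpha,\theta)$ is a limit point of $(d_j)$ for all but finitely many $c$.*

Since $\rho^{V_c}_{j^2}=d_j+o(1)$, the case $\alpha=0$, $\theta>x$ completes the proof of Theorem 3.

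### Construction

Put $V_c(0^cp)=U(p)$. This makes $V_c$ effectively optimal.

For each length $n$ in an active block, designate the lexicographically last $\lceil\theta2^n\rceil$ strings as *fillers*. None begins with $0^c$. We will add some fillers to the domain, with empty output. Within each block we add them in order of increasing length.

In each active block we count the halting strings $0^cp$ one at a time. Let $y$ be the fraction of the block counted so far, and let $z$ be the fraction occupied by added fillers. Put $d=y+z$ and $\delta_j=1/|B_j|$. Always $y\le2^{-c}$, and the final value of $d$ will be $d_j$.

To *fill to* $a<\theta$ means to add fillers until $d\ge a$. This is always possible. If $d\le a$ beforehand, then $d<a+\delta_j$ afterwards.

The left cut of $\alpha$ is $\Sigma^0_3$. So there are a computable sequence of rationals $q_i<\theta$ and uniformly c.e. sets $W_i$ such that
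$$\{q_i:W_i\text{ is infinite}\}=\{q\in\mathbb Q:q<\alpha\}.$$

Let $(v_e,a_e,b_e)$ computably list all rational triples with $0<a_e<b_e<\theta$, each infinitely often. The requests are pairs $(e,t)$, with index at least $\max(e,t)$. A block can be *reserved* by one request at a time, and initially none is reserved.

We visit only active blocks. A stage-$s$ visit to $B_j$ has three steps.

1. Count one uncounted string $0^cp\in B_j$ such that $U(p)$ halts within $s$ steps, if there is one. If the block is reserved by $(e,t)$ and now $d\ge b_e$, release the reservation.

2. If the block is unreserved, record $(d,y)$ as an *offer* of $B_j$ and run the scheduler. The request $(e,t)$ is applicable if $d\le a_e$, $y>v_e$, and either $t=0$ or $(e,t-1)$ has been cancelled. To serve it, fill to $a_e$ and reserve the block for $(e,t)$.

3. Consider each $i\le j$ in turn. Suppose that $|W_{i,s}|\ge j$, that $d<q_i$, and that the block is not reserved by a request $(e,t)$ with $e<i$. Then fill to $q_i$. If the block was reserved, *cancel* the reserving request and remove the reservation.

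### The lower limit

Fix $i$ with $W_i$ infinite. For each $e$, at most one request $(e,t)$ keeps a reservation forever. Each block is reserved only finitely often. Hence almost every block is, from some stage on, not reserved by any request with $e<i$. Step 3 then gives $d_j\ge q_i$ for almost all $j$. Thus $\liminf d_j\ge\alpha$.

### The test functions

With the convention $\sup\emptyset=0$, put
$$h_c(q)=\inf_N\ \sup\{y:(d,y)\text{ is an offer of some }B_j,\ j\ge N,\ d\le q\}.$$
This function is nondecreasing and bounded by $2^{-c}$. We have $h_c(q)<r$ if and only if there are $N$ and a rational $r'\in[0,r)$ such that all offers with $j\ge N$ and $d\le q$ have $y\le r'$. This condition is $\Sigma^0_2$. So $h_c$ is a test function, uniformly in $c$.

**Claim.** *If $x\in[\alpha,\theta)$ is not a limit point of $(d_j)$, then there is $\eta>0$ such that*
$$h_c(b)-h_c(a)\ge b-a\qquad\text{for all rationals }x<a<b<x+\eta.$$

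Choose $\eta$ so that $x+\eta<\theta$ and $d_j\notin[x,x+\eta]$ for almost all $j$. Take rationals $v<h_c(a)$ and $b'\in(a,b)$. Consider any $e$ with $(v_e,a_e,b_e)=(v,a,b')$.

Infinitely many blocks make an offer with $d\le a$ and $y>v$. For $v\ge0$ this follows from the definition of $h_c$. For $v<0$ it holds because the first offer of $B_j$ has $d\le\delta_j$. By Lemma 6, $(e,0)$ is served, and $(e,t+1)$ is served whenever $(e,t)$ is cancelled.

A request $(e,t)$ can be cancelled only by some $i\le e$ with $q_i>a>\alpha$. For such $i$ the set $W_i$ is finite, so $i$ acts only on blocks with $j\le|W_i|$. But $(e,t)$ can be served only in a block with $j\ge t$. Hence some $(e,t)$ is served and never cancelled. Let $B_j$ be its block, so that $j\ge e$.

Just after this request is served, we have $a\le d<a+\delta_j$ and $z<a+\delta_j-v$. The value $z$ does not change during the reservation.

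Take $e$ so large that $\delta_j<\min(b'-a,\,b-b')$ and $d_j\notin[x,x+\eta]$. Since $d_j\ge a$, we have $d_j>b'$. So the reservation is eventually released. At that visit the block makes an offer $(d,y)$ with
$$b'\le d<b'+\delta_j<b,\qquad y=d-z>v+b'-a-\delta_j.$$
There are arbitrarily large such $e$, so $h_c(b)\ge v+b'-a$. Letting $v\uparrow h_c(a)$ and $b'\uparrow b$ proves the claim.

### End of the proof of Proposition 9

The sum $h=\sum_ch_c$ is a test function, because the $h_c$ are uniformly test functions and $h_c\le2^{-c}$. Let $x\in[\alpha,\theta)$ be tame, with constant $L$ for $h$.

Suppose that $x$ fails to be a limit point for $M$ values of $c$. By the claim, for rationals $a^-<x<a<b$ with $b$ close enough to $x$,
$$M(b-a)\le h(b)-h(a)\le h(b)-h(a^-)\le L(b-a^-).$$
Letting $a^-$ and $a$ tend to $x$ gives $M\le L$. This proves Proposition 9 and Theorem 3. ∎

## 7. Proof of Theorem 4

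**Necessity.** The inequality $\alpha<\beta$ and the conditions on $\beta$ are in [1, Theorem 4.1]. Both reals are tame by Theorem 3, so they lie in $(0,1)$. Finally, for rational $q$,
$$q<\alpha\iff\exists q'>q\ \exists N\ \forall n\ge N\ \exists s\quad H_{n,s}>q'2^{n+1}.$$
This condition is $\Sigma^0_3$, so $\alpha$ is $\emptyset''$-left-c.e.

**Sufficiency.** We combine Proposition 9 with the method of [1, §4] for prescribing the upper limit. That method uses the relativized Kučera–Slaman theorem [7] in the following form, stated in [1, §4]:

> If $\beta$ and $\gamma$ are $\emptyset'$-right-c.e. and $\beta$ is 2-random, then $\beta-2^{-c}\gamma$ is $\emptyset'$-right-c.e. for all large $c$.

Fix an effectively optimal $U$ and a rational $\theta\in(\alpha,\beta)$. Put $\gamma=\limsup\rho_n^U$, which is $\emptyset'$-right-c.e. Choose lengths $n_l\to\infty$ with $\rho^U_{n_l}\to\gamma$. After passing to a subsequence, their block numbers all have the same residue $r$ modulo 4. Let $J=\{j:j\equiv r+2\pmod4\}$. The distance from $n_l$ to the lengths of the active blocks then tends to infinity.

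Apply Proposition 9 with $x=\alpha$. Choose $c$ so large that:

- $\liminf d_j=\alpha$ along the active blocks;
- $2^{-c}<\min(\alpha,\ \beta-\theta,\ 1-\beta)$;
- $\zeta=\beta-2^{-c}\gamma$ is $\emptyset'$-right-c.e.

Then $\theta<\zeta<1-2^{-c}$. Apply Lemma 8 to the constant function $\zeta$, take suprema over $s\ge n$, and truncate. This gives uniformly left-c.e. reals $\zeta_n\in[\theta,1-2^{-c}]$ converging to $\zeta$.

Extend $V_c$ to a machine $V$ as follows. At each length $n\ge c$ outside the active blocks, add the last $\lceil\zeta_n2^n\rceil$ strings as fillers, with empty output. These strings form a c.e. set, and none begins with $0^c$. So $V$ is effectively optimal, and the densities of the active blocks are unchanged.

*The upper limit.* Let $\phi_n$ be the fraction of $n$-bit strings that are added fillers. Then
$$\rho^V_n=2^{-c}\rho^U_{n-c}+\sum_{m\le n}2^{m-n-1}\phi_m .$$
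Since $\limsup\phi_n\le\zeta$, we get $\limsup\rho_n^V\le2^{-c}\gamma+\zeta=\beta$. Outside the active blocks $\phi_n\to\zeta$, so $\rho^V_{n_l+c}\to\beta$.

*The lower limit.* Along the active blocks, $\liminf\rho^V_{j^2}=\alpha$. It remains to check the intermediate lengths. Let $\tau_n$ be the fraction of $n$-bit strings in $\operatorname{dom}V$, so that
$$\rho^V_n=\tfrac12(\rho^V_{n-1}+\tau_n).$$
Fix $q\in(2^{-c},\alpha)$. Let $i<j$ be consecutive active block numbers, large enough that $\rho^V_{i^2}>q$ and $\rho^V_{j^2}>q$.

Fillers in $B_j$ are added in order of length. So there is $n^*\in(i^2,j^2]$ such that
$$\tau_n\ge\theta\quad(i^2<n<n^*),\qquad \tau_n\le2^{-c}\quad(n^*<n\le j^2).$$
For $i^2<n<n^*$, induction on $n$ gives $\rho_n^V>q$. For $n^*\le n\le j^2$, the inequality $\rho_n^V\le q$ would persist up to length $j^2$, a contradiction. Hence $\rho_n^V>q$ for all large $n$, and $\liminf\rho_n^V=\alpha$. ∎
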